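\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{assertion}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Galois sections and Berkovich fixed points]{Galois sections and Berkovich fixed points:\\ counterexamples and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

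\begin{abstract}
The main theorem of a paper of Pajwani states that every Galois section of a curve of genus $\geq 1$, over any complete non-archimedean field, fixes a Berkovich point of the universal cover. We show that this statement is false: it fails in genus $1$ over $\Q_p$ and in genus $3$ over $\mathbb{C}((t))$. We then give a short proof of a corrected statement, in genus $\geq 2$ and under two conditions on the field. None of these three hypotheses can be dropped. The corrected theorem contains the existence theorem of Pop and Stix, and it allows non-discrete valuations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $X$ be a smooth, proper, geometrically connected curve over a field $k$ with separable closure $\kbar$. Its \'etale fundamental group is an extension
$$
1 \to \pi_1(X_{\kbar}) \to \pi_1(X) \to \Gal_k \to 1,
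$$
and a \emph{section} is a continuous splitting $s$ of this extension. Rational points give sections, and the section conjecture predicts that in genus $\geq 2$, over number fields and $p$-adic fields, there are no others. Write $\tilde K$ for the function field of the universal pro-\'etale cover of $X$. Pop and Stix proved the following approximation to the $p$-adic conjecture.

\begin{thm}[Main Result (1) of \cite{PS}]\label{PopStix}
If $k$ is a finite extension of $\Q_p$ and $X$ has genus $\geq 2$, then the image of any section fixes a valuation of $\tilde K$ extending that of $k$.
\end{thm}

This is also an input to the recently announced proof of the $p$-adic section conjecture \cite{OAI}.

Now let $k$ be any field complete for a non-trivial non-archimedean absolute value, and let $C$ be the completion of $\kbar$. The \emph{decomposition tower} of $s$ consists of the finite \'etale covers $Y\to X$ given by the open subgroups containing $s(\Gal_k)$. The main theorem of Pajwani's paper \cite{Paj} is the following extension of Theorem \ref{PopStix}.

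\begin{assertion}[Theorem 1.4 of \cite{Paj}]\label{claim}
If $X/k$ has genus $\geq 1$ and $s$ is a section, then
\begin{equation}\label{star}
\varprojlim_Y\, (Y_C^{\an})^{\Gal_k}\neq\emptyset,
\end{equation}
where $Y$ runs over the decomposition tower of $s$.
\end{assertion}

In \cite{Paj} this is phrased for homotopy fixed points. For these curves they correspond bijectively to conjugacy classes of sections, as recalled in \S2 of that paper.

Our goal is a simple proof of \eqref{star}. We cannot prove Assertion \ref{claim} at its stated strength, because it is false. Consider the following conditions on $k$ and a prime $\ell$ different from the residue characteristic.
\begin{itemize}
\item[(C)] The cyclotomic character $\chi_\ell\colon\Gal_k\to\Z_\ell^\times$ has infinite image.
\item[(V)] The value group satisfies $\bigcap_n|k^\times|^{\ell^n}=\{1\}$.
\end{itemize}

\begin{thm}\label{counter}
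There are sections violating \eqref{star} in each of the following cases:
\begin{enumerate}
\item in every odd genus over $\mathbb{C}((t))$, which satisfies {\rm(V)};
\item in every odd genus over a field with finite residue field, which satisfies {\rm(C)};
\item for every Tate elliptic curve over a finite extension of $\Q_p$, which satisfies both.
\end{enumerate}
\end{thm}

Case (1) also contradicts Corollary 1.5 and Theorem 1.6 of \cite{Paj}. We locate the error in Remark \ref{error}. Our main result is that \eqref{star} holds once these three sources of failure are excluded.

\begin{thm}\label{main}
Suppose that {\rm(C)} and {\rm(V)} hold for some prime $\ell$ different from the residue characteristic of $k$. Then \eqref{star} holds for every section of every curve $X/k$ of genus $\geq 2$.
\end{thm}

The theorem applies to all non-archimedean local fields, and to $\kappa((t))$ for any finitely generated field $\kappa$. It also applies to the completions of $\Q_p(\mu_{p^\infty})$ and $\F_p((t))(t^{1/p^\infty})$, which are not discretely valued.

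\begin{cor}\label{valcor}
Theorem \ref{PopStix} holds over every field $k$ as in Theorem \ref{main}.
\end{cor}

\begin{cor}\label{prodcor}
Over such a field, \eqref{star} holds for every section of a product of curves of genus $\geq2$.
\end{cor}

We do not prove a corrected version of Theorem 1.6 of \cite{Paj} for general iterated fibrations of curves; see Remark \ref{fibrations}.

The closest earlier work, and the simplest earlier proof of Theorem \ref{PopStix} known to us, is due to Mochizuki \cite{Moc1,Moc2} and was developed by Hoshi and Mochizuki in \cite{HM24}. It treats discretely valued fields under condition (C). We take from it both that condition and the plan of the proof: inertia fixes a point of the reduction graph, its fixed points lie close together, and their centre is fixed by the whole Galois group. There the middle step rests on logarithmic fundamental groups of stable curves, through the theory of semi-graphs of anabelioids and nodally nondegenerate outer representations of \cite{HM11}.

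Our simplification is to replace that theory by one Kummer class (Proposition \ref{close}). We need no description of the decomposition groups of vertices and edges, or of their intersections. We also avoid the Brauer group arguments of \cite{PS}, and the \'etale homotopy theory and profinite trees \cite{Har} on which \cite{Paj} relies. The earlier methods do give results that ours does not, such as the uniqueness statements of \cite{PS} and the pro-$\Sigma$ statements of \cite{HM24}.

\subsection{Outline}
Section \ref{background} states the standard facts that we use, and Section \ref{examples} proves Theorem \ref{counter}. Section \ref{graphs} contains two lemmas on finite graphs. In Section \ref{inertia} we show that suitable subgroups of inertia have fixed points, and that these lie close together. Section \ref{fixed} deduces Theorem \ref{main} and its corollaries.

\subsection{Notation}
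The fields $k\subseteq\kbar\subseteq C$ are as above, $G=\Gal_k$, and $\ell$ is a prime different from the residue characteristic. Curves over subfields of $C$ are smooth, proper and geometrically connected. For $k\subseteq L\subseteq\kbar$ and $V$ proper over $L$, we write $V^{\an}$ for the Berkovich space of $V$ over the completion of $L$. It is compact and Hausdorff, and equals $V_C^{\an}/\Gal_L$ (Theorem 3.4.8 and Corollary 1.3.6 of \cite{Ber90}). The completed residue field at $x\in V^{\an}$ is $\mathcal H(x)$. Graphs are identified with their topological realisations, and distances are measured by giving each edge length $1$.

\subsection{Acknowledgements}
Three further ideas are borrowed. Pop and Stix also begin by finding a fixed point for a pro-$\ell$ subgroup, and \S2 of \cite{PS} studies inertia by means of \'etale covers that kill $H^2$ of components of positive genus. Lemma \ref{sturdy} is a form of Mochizuki's passage to a ``sturdy'' cover. Finally, our counterexamples use the known fact that cycles in the reduction graph give covers which split at every point; see \cite{HHK}.

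\section{Background on Berkovich curves}\label{background}

\begin{defn}
Let $V$ be proper and geometrically connected over $L\subseteq \kbar$, with universal pro-\'etale cover $\tilde V$. Let $\tilde V^{\an}$ be the set of points of $\tilde V$ equipped with an absolute value on the residue field extending that of $k$. The group $\pi_1(V)=\mathrm{Aut}(\tilde V/V)$ acts on this set. The \emph{fibre} of a finite \'etale cover $W\to V$ is the $\pi_1(V)$-set $\Hom_V(\tilde V,W)$. The cover \emph{splits at} $x\in V^{\an}$ if $x$ has $\deg(W/V)$ preimages in $W^{\an}$.
\end{defn}

If $s$ is a section with decomposition tower $\{Y\}$, then $\tilde V=\varprojlim Y_{\kbar}$, and $s(\sigma)$ acts on $Y_{\kbar}$ through the action of $\sigma$ on $\kbar$. Hence for a closed subgroup $T\subseteq\Gal_L$,
\begin{equation}\label{limit}
(\tilde V^{\an})^{s(T)}=\varprojlim_Y\,(Y_C^{\an})^T .
\end{equation}
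By compactness, this set is non-empty if and only if every $(Y_C^{\an})^T$ is non-empty.

\begin{lemma}\label{split}
If $W\to V$ splits at the image $x$ of $\tilde x\in\tilde V^{\an}$, then the stabiliser of $\tilde x$ acts trivially on the fibre of $W$.
\end{lemma}
\begin{proof}
Evaluation at $\tilde x$ maps $\Hom_V(\tilde V,W)$ onto the set of preimages of $x$, because the points above $x$ in a Galois cover are conjugate. By counting, this map is bijective. It is also constant on orbits of the stabiliser.
\end{proof}

Besides basic \'etale cohomology, we use the following three results.

\begin{thm}[Lemma 2.6 of \cite{dJ}, with \S3.4 of \cite{Ber90} and \S3.4 of \cite{Ber93}]\label{top}
Let $Y$ be a curve over a finite extension of $k$. Then $W\mapsto W^{\an}$ is an equivalence from the finite \'etale covers of $Y$ that split at every point to the finite topological coverings of $Y^{\an}$.
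\end{thm}

\begin{thm}[\cite{BL}, \S4.3 of \cite{Ber90}, \cite{BPR}]\label{skeleton}
A curve $Y/k$ of genus $\geq2$ has a stable model over a finite separable extension $k'$, which near each node $e$ is \'etale locally $uv=c_e$, with $c_e\in k'$ and $0<|c_e|<1$. Let $Y_0$ be the geometric special fibre and $\Gamma_Y$ its dual graph. Then $G$ acts on $\Gamma_Y$ with open kernel, and there are a $G$-equivariant embedding $\Gamma_Y\subseteq Y^{\an}_C$ and a $G$-equivariant continuous retraction $r\colon Y_C^{\an}\to\Gamma_Y$. A point $y$ reduces to a point of a component $A$ of $Y_0$ if and only if $r(y)$ lies in the open star of the vertex $A$.
\end{thm}

\begin{thm}[Theorem B of \cite{ABBR}]\label{lift}
Suppose that the components of $Y_0$ are smooth. Let $Z_0\to Y_0$ be a finite map from a connected nodal curve, \'etale over the smooth locus. Assume that every point above a node is a node, whose two branches map to the two branches below with the same ramification index, prime to the residue characteristic. Then there is a finite \'etale cover $Z\to Y_C$ with semistable reduction $Z_0$, whose skeleton is the preimage of $\Gamma_Y$ and maps to $\Gamma_Y$ by the given map of dual graphs. In particular, the cover commutes with the retractions.
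\end{thm}

We also recall some ramification theory (\S5.3 of \cite{EP}). Let $k'/k$ be finite and separable, with inertia and wild inertia groups $I\supseteq P$. Then $P$ has order prime to $\ell$ and $I/P$ is abelian. Kummer theory identifies the pro-$\ell$ part of $I/P$ with
\begin{equation}\label{tame}
I_\ell=\Hom(|k'^\times|,\Z_\ell(1)).
\end{equation}
Conjugation by any $\sigma\in G$ preserving $k'$ therefore acts on $I_\ell$ as multiplication by $\chi_\ell(\sigma)$. Conditions (C) and (V) both pass from $k$ to $k'$.

\section{Counterexamples}\label{examples}

\begin{propn}\label{explicit}
Suppose that $k$ has characteristic $0$ and residue characteristic $\neq2$. Let $t\in k$ be a non-square with $|t|<1$. For $n\geq1$, let $X$ be the curve with affine equation
$$
y^2=t\big((x^2-t)^{2n}-t^{4n}\big).
$$
Then $X$ has genus $2n-1$. The group $G$ fixes no point of $X_C^{\an}$, and no valuation of $\kbar(X)$ extending that of $k$.
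\end{propn}
\begin{proof}
The right hand side has $4n$ distinct roots, given by $x^2=t+\zeta t^2$ with $\zeta^{2n}=1$. This gives the genus.

Let $E$ be a henselian valued extension of $k$, of any rank, with $X(E)\neq\emptyset$. We claim that $t$ is a square in $E$. The points at infinity have residue field $k(\sqrt t)$, so we may assume that there is an affine $E$-point $(x,y)$. By Hensel's lemma, every unit congruent to $1$ is a square in $E$. If $|x^2-t|\leq|t|^2$, then $x^2/t$ is such a unit. Otherwise
$$
\frac{y^2}{t(x^2-t)^{2n}}=1-\Big(\frac{t^2}{x^2-t}\Big)^{2n}
$$
is such a unit. In both cases $t$ is a square.

Taking $E=\mathcal H(z)$, we see that every $z\in X^{\an}$ has two preimages in $X_{k(\sqrt t)}^{\an}$. These are exchanged by $G$, so $G$ has no fixed point there or in $X_C^{\an}$. For valuations, argue in the same way with $E$ a henselisation of $k(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
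If $G\cong\hat\Z$, then every curve has a section, obtained by lifting a generator. So (1) follows from Proposition \ref{explicit} with $k=\mathbb C((t))$.

For (2), let $p$ be odd and let $k$ be the completion of the subfield of $\overline{\Q}_p$ fixed by a lift of Frobenius. Then $G\cong\hat\Z$ and the residue field is $\F_p$. Apply Proposition \ref{explicit} with $t=p^2a$, where $a\in\Z$ is a quadratic non-residue modulo $p$.

For (3), let $X^{\an}=\mathbb G_m^{\an}/q^\Z$. The isogenies $\mathbb G_m^{\an}/q^{p^n\Z}\to X^{\an}$ are topological coverings with group $\Z/p^n$. They define a homomorphism $\psi\colon\pi_1(X)\to\Z_p$. By \eqref{limit} and Lemma \ref{split}, any section $s$ satisfying \eqref{star} has $\psi\circ s=0$. This applies in particular to the section $s_0$ of the origin.

On the Tate module, $\psi$ gives the usual sequence $0\to\Z_p(1)\to T_pX\to\Z_p\to0$, and so an exact sequence of continuous cohomology groups
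$$
H^1(G,T_pX)\xrightarrow{\ \psi\ }\Hom(G,\Z_p)\to H^2(G,\Z_p(1)).
$$
By local class field theory, the middle term has rank $[k:\Q_p]+1\geq2$ and the last has rank $1$. Hence there is a continuous cocycle $b\colon G\to T_pX\subseteq\pi_1(X_{\kbar})$ with $\psi\circ b\neq0$. The section $s(\sigma)=b(\sigma)s_0(\sigma)$ has $\psi\circ s\neq0$, so it violates \eqref{star}.
\end{proof}

\begin{rem}\label{error}
Lemma 3.6 of \cite{Paj} asserts that $\mathrm{Map}(BH,\widehat S)\cong\widehat S$ for every finite complex $S$ and profinite group $H$. This fails for $S=S^1$ and $H=\hat\Z$, where the homotopy classes of maps form the set $\Hom(\hat\Z,\hat\Z)$. The proof of Theorem 6.1 of \cite{Paj} uses that lemma to replace $G$ by a finite quotient. In doing so it discards characters such as $\psi\circ s$ above. Our examples do not bear on the comparison morphism in Theorem 1.3 of \cite{Paj}, which we do not use.
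\end{rem}

\section{Results on finite graphs}\label{graphs}

\begin{lemma}\label{cyclic}
Let a finite cyclic $\ell$-group $Q$ act on a finite connected graph $\Gamma$, with no point fixed by all of $Q$. Let $Q_1$ be its subgroup of index $\ell$. Then $\Gamma/Q_1\to\Gamma/Q$ is a principal $\Z/\ell$-covering, and it is the reduction of a principal $\Z$-covering.
\end{lemma}
\begin{proof}
Every stabiliser is a proper subgroup of $Q$, and so lies in $Q_1$. Hence $Q/Q_1$ acts freely on $\Gamma/Q_1$. The quotient $\Gamma/Q$ is a graph, so its fundamental group is free, and any homomorphism from that group to $\Z/\ell$ lifts to $\Z$.
\end{proof}

\begin{lemma}\label{centre}
Let $\Gamma$ be a finite graph with no cycle of length $\leq6$. Let $F$ be a non-empty set of vertices at mutual distance $\leq2$. Then the automorphisms of $\Gamma$ that preserve $F$ have a common fixed point.
\end{lemma}
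\begin{proof}
Let $S$ be the union of $F$ and all shortest paths between its vertices. This is a connected subgraph, preserved by the automorphisms in question. It lies in the ball of radius $3$ about any vertex of $F$, and by hypothesis this ball contains no cycle. So $S$ is a finite tree, and its centre is the required point.
\end{proof}

\section{Fixed points of inertia}\label{inertia}

\subsection{Existence} This is the only step that uses condition (C).

\begin{propn}\label{exist}
Assume {\rm(C)}. Let $T$ be a procyclic pro-$\ell$ subgroup of the inertia group of $k$. If a curve $Y/k$ of genus $\geq2$ has a section $s$, then $T$ fixes a point of $\Gamma_Y$.
\end{propn}
\begin{proof}
Suppose not. Let $Q$ be the image of $T$ in $\mathrm{Aut}(\Gamma_Y)$, and let $Q_1$ be as in Lemma \ref{cyclic}. Let $H\supset H_1$ be their preimages in $G$, with fixed fields $k'\subset k_1$. The retraction induces an $H/H_1$-equivariant map $Y_{k_1}^{\an}\to\Gamma_Y/Q_1$. Therefore $Y^{\an}_{k_1}\to Y^{\an}_{k'}$ is the pullback of the principal covering $\Gamma_Y/Q_1\to\Gamma_Y/Q$.

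By Lemma \ref{cyclic} and Theorem \ref{top}, the cover $Y_{k_1}\to Y_{k'}$ is thus the first member of a compatible system of \'etale $\Z/\ell^n$-torsors. This system defines a homomorphism $\pi_1(Y_{k'})\to\Z_\ell$. Composing with $s$ gives a continuous homomorphism $\lambda\colon H\to\Z_\ell$ that lifts $H\to H/H_1\cong\Z/\ell$. In particular $\lambda(T)\neq0$.

On the inertia group of $k'$, the map $\lambda$ factors through $I_\ell$. So for $\tau\in T$ and $\sigma\in H$ we have
$$
\lambda(\tau)=\lambda(\sigma\tau\sigma^{-1})=\chi_\ell(\sigma)\lambda(\tau).
$$
By (C) we can choose $\sigma$ with $\chi_\ell(\sigma)\neq1$. Then $\lambda(T)=0$, a contradiction.
\end{proof}

\subsection{Fixed points lie close together}
Let $T\cong\Z_\ell$ be a closed subgroup of the inertia group of $k$, with fixed field $L$. The valuation ring $R$ of $L$ is henselian with algebraically closed residue field. Kummer theory gives
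\begin{equation}\label{kummer}
\varprojlim_n L^\times/L^{\times\ell^n}=\Hom(T,\Z_\ell(1))\cong\Z_\ell .
\end{equation}

\begin{propn}\label{close}
Let $Z/L$ be a curve with a stable model $\cZ/R$. Assume that the components of $Z_0$ are smooth of positive genus, and that every node parameter $c_e$ has non-zero class in \eqref{kummer}. Let $s\colon T\to\pi_1(Z)$ be a section. If two points of $(\tilde Z^{\an})^{s(T)}$ reduce to points on components $A$ and $B$ of $Z_0$, then $A$ and $B$ are at distance $\leq2$ in $\Gamma_Z$.
\end{propn}

The idea is that if $A$ and $B$ were further apart, we could find a Kummer class that is trivial along $A$ and equal to a non-trivial constant along $B$. The two fixed points would then give it two different values on $s$.

\begin{proof}
Suppose that the distance is at least $3$. Among the $c_e$, let $c$ be one whose class in \eqref{kummer} has the largest $\ell$-adic valuation. Choose a power $N$ of $\ell$ with $c\notin L^{\times N}$. For each node $e$ there is then an integer $m_e$ with $c\equiv c_e^{m_e}$ modulo $L^{\times N}$. Cohomology below is \'etale with coefficients in $\mu_N$, and $(f)$ denotes the Kummer class of an invertible function $f$.

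Let $j\colon Z\to\cZ$ be the inclusion and put $\cR=R^1j_*\mu_N$. Since $\cZ$ is normal, $j_*\mu_N=\mu_N$. For $\cU$ \'etale over $\cZ$, the Leray spectral sequence therefore gives a functorial exact sequence
\begin{equation}\label{leray}
0\to H^1(\cU)\to H^1(\cU_L)\to\cR(\cU)\xrightarrow{\ \delta\ }H^2(\cU).
\end{equation}
If $\cU$ is finite \'etale over $\cZ$, and $D$ runs over the components of its special fibre, then
\begin{equation}\label{pbc}
H^1(\cU)\twoheadrightarrow\bigoplus_DH^1(D),\qquad H^2(\cU)\cong\bigoplus_DH^2(D)=\bigoplus_D\Z/N .
\end{equation}
Indeed, proper base change reduces this to the special fibre. There it holds because $\nu_*\mu_N/\mu_N$ is a skyscraper sheaf, where $\nu$ is the normalisation map.

\smallskip
\emph{Step 1: a local construction.} Let $S_0$ be the union of $A$ and the components meeting it, and let $S_1$ be the union of the other components. Put $\cU_0=\cZ\setminus S_1$ and $\cU_1=\cZ\setminus S_0$. Then $A\subseteq\cU_0$, and $B\subseteq\cU_1$ because the distance is at least $3$. We claim that there is $\theta\in\cR(\cZ)$ with
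$$
\theta|_{\cU_0}=0,\qquad\theta|_{\cU_1}=(c).
$$
These conditions agree on $\cU_0\cap\cU_1=Z$, where $\cR$ vanishes. It remains to extend $\theta$ across each node $e\in S_0\cap S_1$.

Choose an \'etale neighbourhood of $e$ with only one point above $S_0\cap S_1$, and with coordinates $uv=c_e$. We may assume that, away from that point, $u$ is a unit along $S_0$ and $v$ is a unit along $S_1$. Units are \'etale locally $N$-th powers. So away from the node, the section $(u^{m_e})$ of $\cR$ has germ $0$ along $S_0$, and germ $(c_e^{m_e}v^{-m_e})=(c)$ along $S_1$. It therefore provides the extension.

\smallskip
\emph{Step 2: making it global.} On each $\cU_i$, the section $\theta$ comes from $H^1(Z)$. Hence $\delta\theta$ vanishes on $A$ and on $B$. All components have positive genus, so by \eqref{pbc} there is a $\mu_N$-torsor $\cZ'\to\cZ$ that is trivial over $A$ and $B$ and connected over every other component. Pullback to $\cZ'$ multiplies the remaining coordinates of $\delta\theta$ by the degree $N$, and so kills $\delta\theta$. By \eqref{leray}, the pullback of $\theta$ comes from a class $\xi\in H^1(Z')$, where $Z'=\cZ'_L$.

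Let $\cU_i'$ be the preimage of $\cU_i$ in $\cZ'$. By \eqref{leray} again, $\xi$ extends uniquely to $\xi_0\in H^1(\cU'_0)$, and $\xi-(c)$ extends uniquely to $\xi_1\in H^1(\cU_1')$. Using the surjection in \eqref{pbc}, we alter $\xi$ by a class from $H^1(\cZ')$ so that $\xi_0$ vanishes on every component above $A$, and $\xi_1$ vanishes on every component above $B$.

\smallskip
\emph{Step 3: the contradiction.} The torsor of class $\xi_i$ is finite \'etale over $\cU'_i$, and hence over $\cU_i$. Let $W_i\to Z$ be its generic fibre. For $i=0$, this cover of $\cU_0$ is trivial over $A$. If $z\in Z^{\an}$ reduces to a point of $A$, the cover is therefore trivial over the henselian valuation ring of $\mathcal H(z)$, so $W_0$ splits at $z$. Likewise $W_1$ splits at every point that reduces to $B$.

By Lemma \ref{split} applied to the two fixed points, $s(T)$ acts trivially on the fibres of both $W_0$ and $W_1$. It thus acts trivially on the non-empty fibre of $W_0\times_{Z'}W_1\to Z$. On this cover the class $(c)=\xi-(\xi-(c))$ vanishes, so the cover admits an $L$-morphism to $\Spec L[x]/(x^N-c)$. Hence $T$ fixes an $N$-th root of $c$. This contradicts $c\notin L^{\times N}$.
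\end{proof}

\section{Fixed point theorems}\label{fixed}
\subsection{Curves}
We first arrange the geometric hypothesis of Proposition \ref{close}. This is the step that fails for a Tate curve.

\begin{lemma}\label{sturdy}
Let $X$ have genus $\geq2$, and suppose that the components of $X_0$ are smooth. Then there is a connected finite \'etale cover $Z\to X_C$ such that the components of $Z_0$ are smooth of positive genus. It induces a map $\Gamma_Z\to\Gamma_X$ that sends vertices to vertices, sends edges homeomorphically onto edges, and commutes with the retractions.
\end{lemma}
\begin{proof}
Put $n=\ell^2\geq4$. Let $D$ be a component of $X_0$, of genus $g$ and containing $h$ nodes. By Expos\'e XIII, Corollaire 2.12 of \cite{SGA1}, the complement of the nodes in $D$ has pro-$\ell$ fundamental group
$$
\langle a_1,b_1,\dots,a_g,b_g,\gamma_1,\dots,\gamma_h\mid\textstyle\prod[a_i,b_i]\prod\gamma_j=1\rangle,
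$$
where the $\gamma_j$ generate inertia groups. This group has a finite quotient in which every $\gamma_j$ has order $n$. For $h\neq1$, take the abelianisation modulo $n$. For $h=1$, stability gives $g\geq1$, and we map $a_1,b_1$ to the standard generators of the Heisenberg group over $\Z/n$, and the other $a_i,b_i$ to $1$. The corresponding cover $D'\to D$ satisfies
$$
2g(D')-2=\deg(D'/D)\,\big(2g-2+h(1-1/n)\big)>0,
$$
since $2g-2+h>0$ and $n\geq4$.

Take disjoint copies of the $D'$ so that the total degree is the same over every $D$. Over each node, the two branches then have equally many preimages, and we glue these in pairs. Apply Theorem \ref{lift} to a connected component $Z_0$ of the result. Its components have genus $\geq 2$, so it is the stable reduction of the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every curve in the tower has genus $\geq2$ and carries a section. By compactness, it therefore suffices to show that $G$ fixes a point of $X^{\an}_C$. For this we may replace $X$ by any curve in its tower.

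The group $\pi_1(\Gamma_X)$ is free of finite rank, and so residually finite. It thus has a characteristic subgroup of finite index whose covering graph has no cycle of length $\leq6$. This covering defines an \'etale cover of $X_0$, which lifts to the stable model. The corresponding open subgroup $\Delta$ of $\pi_1(X_{\kbar})$ is normal in $\pi_1(X)$, because we chose a characteristic subgroup. Replacing $X$ by the cover with group $\Delta\cdot s(G)$, we may assume that $\Gamma_X$ has no cycle of length $\leq6$. In particular the components of $X_0$ are smooth. If $\Gamma_X$ is a point we are done, so assume that it has an edge.

Take $Z$ as in Lemma \ref{sturdy}. It descends to a finite separable extension of $k$, and then corresponds to an open subgroup of $\pi_1(X)$. Choose a finite Galois extension $k'/k$ so large that $Z$, its stable model and its node parameters $c_e$ are defined over $k'$, that $s(\Gal_{k'})\subseteq\pi_1(Z)$, and that $\Gal_{k'}$ acts trivially on $\Gamma_X$. Let $I$ be the inertia group of $k'$.

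Each $c_e$ has a Kummer character $I_\ell\to\Z_\ell(1)$. This is non-zero, for otherwise $c_e$ would have all $\ell$-power roots in the maximal unramified extension of $k'$, contrary to (V). A $\Z_\ell$-module is not a finite union of kernels of non-zero linear forms. So there is $\tau\in I_\ell$ on which none of these characters vanishes. Let $J\subseteq I$ be the preimage of $\Z_\ell\tau\subseteq I/P$, and let $T\cong\Z_\ell$ be an $\ell$-Sylow subgroup of $J$. Since $G$ acts on \eqref{tame} by scalars, $J$ is normal in $G$. The conjugacy of Sylow subgroups then gives $G=J\cdot N_G(T)$.

Let $F$ be the set of vertices of $\Gamma_X$ whose open star meets the image of $(\tilde X^{\an})^{s(T)}$ under $\tilde X^{\an}\to X_C^{\an}\xrightarrow{r}\Gamma_X$. It has three properties.
\begin{enumerate}
\item \emph{It is non-empty.} This follows from \eqref{limit} and Proposition \ref{exist}, applied to each curve in the tower.
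\item \emph{Its vertices are at mutual distance $\leq2$.} By Lemma \ref{sturdy}, $F$ is the image of the analogous set of vertices of $\Gamma_Z$, under a map that does not increase distances. By the choice of $\tau$, Proposition \ref{close} applies to $Z_L$, where $L=\kbar^{\,T}$.
\item \emph{It is preserved by $G$.} The group $s(N_G(T))$ preserves $(\tilde X^{\an})^{s(T)}$, and $J$ acts trivially on $\Gamma_X$.
\end{enumerate}
By Lemma \ref{centre}, $G$ fixes a point of $\Gamma_X\subseteq X_C^{\an}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{valcor}]
By Theorem \ref{main} and \eqref{limit}, the group $s(G)$ fixes a point $\tilde x$ of $\tilde X$ together with an absolute value on its residue field. If $\tilde x$ is the generic point, this is the required valuation. Otherwise the local ring at $\tilde x$ is a discrete valuation ring, since $\tilde X\to X$ is pro-\'etale. We compose its valuation with the given one on the residue field.
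\end{proof}

\subsection{Products of curves}

\begin{proof}[Proof of Corollary \ref{prodcor}]
The geometric fundamental group of a product of proper curves $X_i$ is the product of their geometric fundamental groups (Expos\'e X, Corollaire 1.7 of \cite{SGA1}). So a section is a tuple of sections $s_i$. The products $\prod Y_i$, with $Y_i$ in the tower of $s_i$, are cofinal in its tower. By Theorem \ref{main} there are $G$-fixed points $y_i\in (Y_i)_C^{\an}$. As $C$ is algebraically closed, the tensor product norm on the completed tensor product of the $\mathcal H(y_i)$ over $C$ is multiplicative (Corollaire 3.14 of \cite{Poi}). It defines a point of $(\prod Y_i)_C^{\an}$, which is fixed by $G$ because it depends only on the $y_i$. We conclude by compactness.
\end{proof}

\begin{rem}\label{fibrations}
For an iterated fibration of curves, the induction in \S6.2 of \cite{Paj} applies the result for curves over the residue field of a point at the top of a decomposition tower. That field need not satisfy (V), so Theorem \ref{main} does not repair the induction. For $p$-adic $k$ and smooth proper fibrations in curves of genus $\geq2$, the statement would follow from the result announced in \cite{OAI}, applied one fibre at a time. We do not know whether it holds for such fibrations under (C) and (V) alone.
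\end{rem}

\end{document}
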